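\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cT}{\mathcal{T}}

\title{Tower Heights of Multidimensional Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_r(d,n)$ be the least $N$ such that every $r$-edge-colouring of the Cartesian product of $d$ copies of $K_N$ contains a product of $d$ copies of $K_n$ that is monochromatic in every direction. Gir\~ao, Kronenberg and Scott proved a doubly exponential upper bound and asked whether a single exponential is enough. We show that $R_r(3,n)\ge 2^{n^{cr}}$ whenever $1/c\le r\le n^{c}$, where $c>0$ is an absolute constant. Thus the second exponential is necessary already in dimension three, once the number of colours is a small power of $n$. We also show that, for $k$-uniform hypergraphs with $k\ge3$ and at least four colours, taking products does not increase the tower height. Together, these results determine the tower height for $n$ colours in every uniformity $k\ge2$ and every dimension $d\ge3$.
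\end{abstract}

\section{Introduction}

Ramsey's Theorem \cite{Ramsey} says that every $r$-colouring of the edges of a large enough complete graph contains a monochromatic $K_n$. The classical arguments of Erd\H{o}s and Szekeres \cite{ES} and of Erd\H{o}s \cite{Erdos} place the number of vertices required between roughly $r^{n/2}$ and $r^{rn}$. In particular, it is singly exponential in a polynomial of $r$ and $n$. This paper asks when the passage to higher dimensions costs a further exponential.

Write $\square^dK_N$ for the Cartesian product of $d$ copies of $K_N$. Its vertex set is $[N]^d$, and two vertices are joined by an edge \emph{in direction $i$} if they differ in the $i$th coordinate only. A \emph{box of side $n$} is a set $A_1\times\dots\times A_d\subseteq[N]^d$ with $|A_i|=n$ for all $i$. In an edge-colouring, a box is \emph{monochromatic in every direction} if any two of its edges with the same direction have the same colour. Let $R_r(d,n)$ be the least $N$ for which every $r$-colouring of $\square^dK_N$ contains such a box of side $n$.

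These numbers were introduced by Gir\~ao, Kronenberg and Scott \cite{GKS}, following work of Fishburn and Graham \cite{FG} and of Buci\'c, Sudakov and Tran \cite{BST} on monotone arrays. They proved the upper bound in
\begin{equation}\label{eq:known}
r^{c_dn^d}\le R_r(d,n)\le r^{r^{C_drn^d}},
\end{equation}
where the lower bound (for large $n$) comes from a random colouring, and they raised the problem of closing the exponential gap. For fixed $r$, Mubayi \cite{Mubayi} lowered the top exponent from $n^d$ to $n^{d-1}$. For the related problem of finding monotone submatrices, \c{C}i\c{c}eksiz, Jin, R\"aty and Tomon \cite{CJRT} showed that a single exponential suffices, and one might expect the same here. Our main result shows that random colourings are very far from extremal in dimension three.

\begin{theorem}\label{thm:lower}
If $r\ge432$ and $n\ge r^{200}$, then
$$R_r(3,n)>2^{n^{r/32000}}.$$
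\end{theorem}

We have not tried to optimise the constants. The point is that the number of colours appears in the \emph{top} exponent. So there is no constant $C$ such that $R_r(3,n)\le2^{n^C}$ for each fixed $r$ and all large $n$. A colouring of $\square^3K_N$ extends to higher dimensions by ignoring the new coordinates, so $R_r(d,n)\ge R_r(3,n)$ for $d\ge3$. Comparing Theorem~\ref{thm:lower} with \eqref{eq:known}, we see that the upper bound has the correct height when $r$ is a power of $n$.

\begin{corollary}\label{cor:double}
Fix $d\ge3$ and $\alpha>0$, and let $r=\lceil n^\alpha\rceil$. Then $R_r(d,n)=2^{2^{n^{\Theta(1)}}}$.
\end{corollary}

It is natural to ask whether hypergraphs also lose an exponential. Let $R_r^{(k)}(d,n)$ be defined as above, except that we now colour the $k$-element subsets of the axis-parallel lines of $[N]^d$. Thus $R_r^{(2)}(d,n)=R_r(d,n)$, and $R^{(k)}_r(1,n)$ is the usual hypergraph Ramsey number. Put $\twr_1(x)=x$ and $\twr_{j+1}(x)=2^{\twr_j(x)}$. Erd\H{o}s and Rado \cite{ER} proved that $R_r^{(k)}(1,n)\le\twr_k(C_krn\log r)$ for $k,r\ge2$. The stepping-up constructions of Erd\H{o}s and Hajnal (see \cite{EHR,GRS}) give $R_4^{(k)}(1,n)\ge\twr_k(c_kn)$ for $k\ge3$ and large $n$. Our second result says that the Erd\H{o}s--Rado recursion survives in every dimension, with a loss too small to affect the height.

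\begin{theorem}\label{thm:upper}
Let $n\ge k\ge3$, $r\ge2$ and $d\ge1$, and let $R=R_r^{(k-1)}(1,n)$. Then
$$\log_2R_r^{(k)}(d,n)\le(4rR)^{(3d+k)(n+2)^{d-1}}.$$
\end{theorem}

Since $R_r^{(k)}(d,n)\ge R_r^{(k)}(1,n)$, the bounds above combine to give the following.

\begin{corollary}\label{cor:heights}
Fix $d$ and $k$, and let $n\to\infty$.
\begin{enumerate}
\item[i)] If $k\ge4$ and $r\ge4$ is fixed, then $R_r^{(k)}(d,n)=\twr_k(\Theta(n))$.
\item[ii)] If $r\ge4$ is fixed, then $\twr_3(\Omega(n))\le R_r^{(3)}(d,n)\le\twr_3(O(n^d))$.
\item[iii)] If $d\ge3$ and $k\ge2$, then $R_n^{(k)}(d,n)=\twr_{\max\{k,3\}}\big(n^{\Theta(1)}\big)$.
\end{enumerate}
\end{corollary}

We stress that Theorem~\ref{thm:lower} does not decide whether $R_r(3,n)$ is doubly exponential when $r$ is fixed. It also says nothing about dimension two or about monotone arrays.

In the proof of Theorem~\ref{thm:lower}, the coordinates of a point take part in a conversation. At each step, each coordinate outputs a random bit that depends on what one other coordinate has said so far. The inputs on which two given coordinates answer alike form a \emph{critical} branching process, so there are only $(\log N)^{O(1)}$ of them. An edge whose endpoints answer alike for a long time therefore has a short list containing everything it may have heard. Such an edge can give very short names to the elements on another side of a box, and an edge that can name two sides can spoil the box.

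Conversations between two directions do not suffice in dimension three, since each direction might name only the next one around a triangle. To deal with this, we also run conversations around the triangle in reverse. The names obtained in this way are reliable only up to an unknown depth in a tree, and we use the colours to guard all depths at once.

Colouring by the first position at which two strings differ goes back to the stepping-up lemma. Letting a pair in one direction separate the elements of another is the point of view of Conlon, Fox, Lee and Sudakov \cite{CFLS} on the grid Ramsey number $R_r(2,2)$. Lemma~\ref{lem:marks} is a variant of the heavy path decomposition of Sleator and Tarjan \cite{ST}. The proof of Theorem~\ref{thm:upper} combines the argument of Erd\H{o}s and Rado with the consistency and density ideas of \cite{GKS}.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower} and Theorem~\ref{thm:upper} in Section~\ref{sec:upper}. Section~\ref{sec:conc} contains some open problems.

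\section{Lower bound on $R_r(3,n)$}\label{sec:lower}

All strings in this section are binary. We write $|u|$ for the length of $u$ and $u|_t$ for its prefix of length $t$, and we write $u\preceq v$ if $u$ is a prefix of $v$. An \emph{antichain} is a family of strings in which none is a prefix of another. A \emph{cycle} is a cyclic permutation $\pi$ of two or three of the directions $1,2,3$, and $i\in\pi$ means that $i$ is one of these directions. There are three \emph{short} cycles and two \emph{long} ones. Each direction lies in two of each kind.

Let $N=2^K$ and $T=5K$. Suppose that for each direction $i$ and each $a\in[N]$ we have a function $h^i_a$ from the strings of length less than $T$ to $\{0,1\}$. Given a cycle $\pi$ and a point $x\in[N]^3$, we define strings $w_i^\pi(x)$ of length $T$, for $i\in\pi$, simultaneously and one bit at a time:
$$\text{the $t$th bit of $w_i^\pi(x)$ is }\ h^i_{x_i}\big(w^\pi_{\pi(i)}(x)|_{t-1}\big).$$
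These strings depend only on the coordinates $x_i$ with $i\in\pi$. Induction on $t$ gives the following.
\begin{itemize}
\item[$(*)$] Let $xx'$ be an edge in direction $i\in\pi$. If $w_i^\pi(x)$ and $w_i^\pi(x')$ agree in their first $t-1$ bits, then $w_j^\pi(x)$ and $w_j^\pi(x')$ agree in their first $t$ bits for every other $j\in\pi$.
\end{itemize}
For distinct $a,b\in[N]$, let
$$\cT^i(a,b)=\big\{u:\ |u|\le T,\ \ h^i_a(u|_\tau)=h^i_b(u|_\tau)\text{ for all }0\le\tau\le|u|-2\big\}.$$
This set is closed under taking prefixes, so we think of it as a rooted tree.

The proof uses four lemmas. We begin by choosing the functions so that all these trees are small.

\begin{lemma}\label{lem:hash}
If $K\ge5$, then the functions $h^i_a$ can be chosen so that
\begin{enumerate}
\item[i)] $|\cT^i(a,b)|\le2T^3$ for all $i$ and all $a\ne b$; and
\item[ii)] $w_i^\pi(x)\ne w_i^\pi(x')$ for every cycle $\pi$, every $i\in\pi$ and every edge $xx'$ in direction $i$.
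\end{enumerate}
\end{lemma}

\begin{proof}
Choose all values of all the functions independently and uniformly at random.

Fix $i$ and $a\ne b$. Let $Z_t$ be the number of strings $u$ of length $t$ such that $h^i_a$ and $h^i_b$ agree on every proper prefix of $u$. Then $|\cT^i(a,b)|=1+2\sum_{t<T}Z_t$ and $Z_0=1$. Considering the values at the empty string, we see that $Z_{t+1}$ is zero with probability $1/2$, and is otherwise distributed as a sum of two independent copies of $Z_t$. Define $y_t$ by $\mathbb{E}\,(1+1/T)^{Z_t}=1+y_t$. Then $y_0=1/T$ and $y_{t+1}=y_t+y_t^2/2$, so
$$\frac1{y_{t+1}}\ge\frac1{y_t}-\frac12 .$$
Hence $y_t\le2/T\le1$ for all $t\le T$, and Markov's inequality gives
$$\mathbb{P}(Z_t\ge T^2)\le2(1+1/T)^{-T^2}\le2^{1-T}.$$
If $Z_t<T^2$ for all $t<T$, then $|\cT^i(a,b)|\le2T^3$. So i) fails with probability at most $3N^2T2^{1-T}=30K2^{-3K}$.

Now fix $\pi$, $i\in\pi$ and an edge $xx'$ in direction $i$, and expose all the functions except $h^i_{x'_i}$. This determines the strings of $x$. If $w_i^\pi(x)=w_i^\pi(x')$, then by $(*)$ the function $h^i_{x'_i}$ agrees with $h^i_{x_i}$ on the $T$ proper prefixes of $w^\pi_{\pi(i)}(x)$. This has probability $2^{-T}$. There are $12$ choices for $(\pi,i)$, so ii) fails with probability at most $12N^42^{-T}=12\cdot2^{-K}$. The two failure probabilities have sum less than $1$.
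\end{proof}

Fix functions as in Lemma~\ref{lem:hash}. Let $e=xx'$ be an edge in direction $i$ with $x_i<x_i'$, and let $\pi$ be a cycle containing $i$. Let $t$ be the first position at which $w_i^\pi(x)$ and $w_i^\pi(x')$ differ. The \emph{$\pi$-sign} of $e$ is the $t$th bit of $w_i^\pi(x)$, and the \emph{$\pi$-label} of $e$ is
$$\lambda^\pi(e)=w^\pi_{\pi(i)}(x)|_t .$$
By $(*)$ and the choice of $t$, we have
\begin{equation}\label{eq:intree}
\lambda^\pi(e)\in\cT^i(x_i,x_i').
\end{equation}
If $\pi$ is short, then $\lambda^\pi(e)$ depends only on $x_i$, $x_i'$ and $x_{\pi(i)}$. If $\pi$ is long, it may depend on the remaining coordinate as well.

Call a box \emph{ordered} if, for every $\pi$ and every $i\in\pi$, all its edges in direction $i$ have the same $\pi$-sign. In that case $w_i^\pi$ is strictly monotone, in the lexicographic order, along every line of the box in direction $i$.

Let $i\in\pi$ and $j=\pi(i)$. We say that $i$ \emph{sees $j$ through $\pi$} in a box $A_1\times A_2\times A_3$ if there are distinct strings $u(a)$, for $a\in A_j$, which form an antichain and satisfy $u(a)\preceq\lambda^\pi(e)$ for every edge $e$ of the box in direction $i$ whose $j$th coordinate is $a$. Both this property and that of being ordered pass to sub-boxes.

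\begin{lemma}\label{lem:sees}
Let $\ell\ge2$ and let $\pi$ be a cycle. Every ordered box of side $3\ell^2$ contains a box of side $\ell$ in which some $i\in\pi$ sees $\pi(i)$ through $\pi$.
\end{lemma}

\begin{proof}
We drop the superscript $\pi$. Split each side into $3\ell$ intervals of $\ell$ consecutive elements, and call a product of three such intervals a \emph{cell}. For a cell $Q$, let $t(Q)$ be the least $t$ such that, for some $j\in\pi$, the $t$th bit of $w_j$ is not constant on $Q$. This exists by Lemma~\ref{lem:hash} ii). Choose one such $j$ and call it the \emph{leader} of $Q$.

Some direction $j$ leads at least a third of the cells. So some line of $3\ell$ cells in direction $j$ contains $\ell$ cells with leader $j$. Writing the $j$th coordinate first, let these be $Q_\nu=I_\nu\times Y$ for $\nu\in[\ell]$, and put $t_\nu=t(Q_\nu)$.

All the strings are constant on $Q_\nu$ in their first $t_\nu-1$ bits. Let $p_\nu$ be the common value of $w_j|_{t_\nu-1}$ on $Q_\nu$. On this cell, the $t_\nu$th bit of $w_j$ depends only on the $j$th coordinate, and it takes both values. So for each $u\in\{p_\nu0,p_\nu1\}$ there is $a_u\in I_\nu$ such that $u\preceq w_j(x)$ for all $x\in\{a_u\}\times Y$.

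The strings $p_1,\dots,p_\ell$ are distinct. Indeed, suppose that $p_\nu=p_{\nu'}=p$ with $\nu\ne\nu'$. Then, along a line in direction $j$, each of the disjoint intervals $I_\nu$ and $I_{\nu'}$ has a point where $w_j$ extends $p0$ and a point where it extends $p1$. This contradicts the monotonicity of $w_j$.

Consider the tree of all prefixes of the $2\ell$ strings $p_\nu0,p_\nu1$. It has at least $\ell$ vertices with two children, and hence more than $\ell$ leaves. Let $U$ be a set of $\ell$ leaves. Then $U$ is an antichain consisting of strings of the form $p_\nu0$ or $p_\nu1$. The elements $a_u$ with $u\in U$ are distinct, because no string extends two members of an antichain. Thus $\{a_u:u\in U\}\times Y$ is a box of side $\ell$.

Let $i=\pi^{-1}(j)$, and let $xx'$ be an edge of this box in direction $i$ with $j$th coordinate $a_u$, where $u\in\{p_\nu0,p_\nu1\}$. The edge lies in $Q_\nu$, so $w_i(x)$ and $w_i(x')$ agree in their first $t_\nu-1$ bits. Its label is therefore a prefix of $w_j(x)$ of length at least $t_\nu=|u|$, and so extends $u$. Hence $i$ sees $j$ through $\pi$.
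\end{proof}

An edge knows its label, but it does not know which prefix of the label is $u(a)$. The next lemma reduces the possibilities to a short list.

\begin{lemma}\label{lem:marks}
Let $m\ge2$ and $s\ge1$, and let $\cT$ be a prefix-closed set of fewer than $m^s$ strings. There is a map $\mu:\cT\to\cT$ such that
\begin{enumerate}
\item[i)] $\mu$ takes at most $s$ values on the prefixes of any $v\in\cT$; and
\item[ii)] $\mu$ takes at least $m$ values on any antichain of $m^2$ strings in $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\wt(u)$ be the number of $v\in\cT$ with $u\preceq v$. Define the \emph{rank} of $u$ to be $\lfloor\log_m\wt(u)\rfloor\in\{0,\dots,s-1\}$, and let $\mu(u)$ be the shortest prefix of $u$ with the same rank as $u$. Two prefixes of $v$ with equal rank have the same image, which gives i).

Suppose that $u_1,\dots,u_b$ form an antichain and have the same image $v$, of rank $\rho$. The $u_i$ extend $v$, and no string extends two of them. So
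$$b\,m^\rho\le\sum_{i}\wt(u_i)\le\wt(v)<m^{\rho+1}.$$
Thus $b<m$, which gives ii).
\end{proof}

Our last ingredient is a standard random matrix.

\begin{lemma}\label{lem:matrix}
Let $s\ge3$ and $m\ge2$ satisfy $m\ge27s^2\ln m$, and let $q=8s+1$. There is a function $G:[m^s]\times[m^s]\to[q]$ which takes all $q$ values on every set $U\times V$ with $|U|=|V|=m$.
\end{lemma}

\begin{proof}
Since $q\le9s$, we have $m^2/q\ge3sm\ln m$. So a uniformly random $G$ fails with probability at most
$q\,m^{2sm}e^{-m^2/q}\le q\,m^{-sm}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s$, $m$, $q$ and $G$ be as in Lemma~\ref{lem:matrix}, and let $K=\lfloor m^{s/3}/7\rfloor$. We will show that
\begin{equation}\label{eq:main}
R_{144s}\big(3,\,3^{15}m^{32}\big)>2^K .
\end{equation}
The hypotheses force $m\ge168$, so $K\ge5$ and we may use Lemma~\ref{lem:hash} with $N=2^K$. Each tree $\cT^i(a,b)$ has at most $2T^3=250K^3<m^s$ elements. For each of these trees, fix an identification with a subset of $[m^s]$ and a map $\mu$ as in Lemma~\ref{lem:marks}.

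Let $e=xx'$ be an edge in direction $i$. By \eqref{eq:intree}, its four labels and all their prefixes lie in the single tree $\cT^i(x_i,x_i')$. Say that $\gamma\in[q]$ is \emph{forbidden} at $e$ if
$$\gamma=G\big(\mu(u),\lambda^\sigma(e)\big)$$
for some short cycle $\sigma$ containing $i$ and some prefix $u$ of one of the four labels of $e$. There are two choices for $\sigma$ and at most $4s$ values of $\mu(u)$. So at most $8s<q$ values are forbidden. We colour $e$ by its four signs together with the least element of $[q]$ that is not forbidden at $e$. This uses at most $16q\le144s$ colours.

Suppose that some box of side $3^{15}m^{32}$ is monochromatic in every direction. The colours record the signs, so the box is ordered. Let $n_0=m^2$ and $n_{t+1}=3n_t^2$, so that $n_4=3^{15}m^{32}$. Applying Lemma~\ref{lem:sees} to the three short cycles in turn, we obtain a box of side $n_1$ and a tournament on $\{1,2,3\}$ such that, for every arc $i\to l$, direction $i$ sees $l$ through the short cycle $(i\ l)$.

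We claim that there are a box $A_1\times A_2\times A_3$ of side $m^2$ and a labelling $\{i,j,l\}$ of the directions such that $i$ sees $l$ through the short cycle $\sigma=(i\ l)$, and $i$ sees $j$ through some cycle $\pi$. If some direction has outdegree two, then any sub-box of side $m^2$ will do. Otherwise the arcs are $i\to\theta(i)$ for a long cycle $\theta$. In this case we apply Lemma~\ref{lem:sees} once more, with $\pi=\theta^{-1}$. In the resulting box some $i$ sees $j=\theta^{-1}(i)$ through $\pi$, and it still sees $l=\theta(i)$ through $\sigma$. This proves the claim.

Fix distinct $a,b\in A_i$ and let $\cT=\cT^i(a,b)$. For $y\in A_j$ and $z\in A_l$, let $e(y,z)$ be the edge in direction $i$ that joins $a$ to $b$ and has $j$th coordinate $y$ and $l$th coordinate $z$. All these edges have the same colour. Let $\gamma\in[q]$ be its last component.

Since $\sigma$ is short, the label $\lambda^\sigma(e(y,z))$ does not depend on $y$, and we denote it by $\lambda(z)$. The strings $\lambda(z)$ are distinct, as they extend distinct members of an antichain. Since $i$ sees $j$ through $\pi$, there is also an antichain of $m^2$ strings $u(y)$ with
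$$u(y)\preceq\lambda^\pi(e(y,z))\qquad\text{for all }y\in A_j,\ z\in A_l .$$
The strings $u(y)$ lie in $\cT$, so $\mu(u(y))$ takes at least $m$ values by Lemma~\ref{lem:marks}. By the choice of $G$, there are $y$ and $z$ with $G(\mu(u(y)),\lambda(z))=\gamma$. But then $\gamma$ is forbidden at $e(y,z)$, a contradiction. This proves \eqref{eq:main}.

Finally, given $r\ge432$ and $n\ge r^{200}$, take $s=\lfloor r/144\rfloor$ and $m=\lfloor n^{1/40}\rfloor$. Then $s\ge3$, $s\ge r/192$, $m\ge r^5$ and $m\ge n^{1/41}$. It follows that $27s^2\ln m\le m^{2/5}\ln m\le m$ and $3^{15}m^{32}\le m^{40}\le n$. So \eqref{eq:main} gives $R_r(3,n)>2^K$, where
$$K\ge m^{s/4}\ge n^{s/164}\ge n^{r/32000},$$
as required.
\end{proof}

\section{Upper bound on $R_r^{(k)}(d,n)$}\label{sec:upper}

Given a colouring $\chi$ of the $k$-subsets of a set, a sequence $(b_1,\dots,b_L)$ of distinct elements is \emph{end-homogeneous} if there is a colouring $\phi$ of the $(k-1)$-subsets of $[L]$ such that
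$$\chi(\{b_{t_1},\dots,b_{t_k}\})=\phi(\{t_1,\dots,t_{k-1}\})\qquad\text{whenever }t_1<\dots<t_k.$$
Erd\H{o}s and Rado \cite{ER} showed that, if $\chi$ uses $q$ colours, then any $(2q)^{L^{k-1}}$ elements contain such a sequence. Indeed, one picks the $b_t$ one at a time, and for each new $(k-1)$-set keeps only the largest colour class among the remaining candidates.

The proof makes two passes through the directions, in opposite orders. The first lowers the uniformity by one and at the same time makes each direction independent of the later ones. The second finds the box. Both use the following lemma.

\begin{lemma}\label{lem:pigeon}
Let $X$ and $Y$ be finite nonempty sets, and let $S\subseteq X\times Y$ have density at least $\varepsilon$. Suppose that for each $y\in Y$ certain pairs $(B,\tau)$ are declared \emph{good for $y$}, where $B$ is a sequence of $\ell$ distinct elements of $X$ and $\tau$ is one of $Q$ types. Suppose also that, for each $y$, every $M$-subset of $X$ contains the sequence of some pair that is good for $y$.

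If $|X|\ge4M/\varepsilon$, then there are a pair $(B,\tau)$ and a set $Y'\subseteq Y$ of density at least $(\varepsilon/4M)^{\ell+1}/Q$ such that $B\times Y'\subseteq S$ and $(B,\tau)$ is good for every $y\in Y'$.
\end{lemma}

\begin{proof}
By averaging, there is $X_0\subseteq X$ of size $\lceil2M/\varepsilon\rceil\le4M/\varepsilon$ such that $S$ has density at least $\varepsilon$ in $X_0\times Y$. For at least $\varepsilon|Y|/2$ elements $y$, the set $\{x\in X_0:(x,y)\in S\}$ has size at least $\varepsilon|X_0|/2\ge M$, and so contains the sequence of a pair that is good for $y$. There are at most $|X_0|^\ell Q$ possible pairs, and we take the most popular one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put
$$L=(4rR)^{(n+2)^{d-1}},\qquad q=r^{L^{d-1}},\qquad M=(2q)^{L^{k-1}},\qquad N=(4M)^{(L+3)^{d-1}}.$$
Since $L\ge4r$, we have $\log_2(4M)\le L^{d+k}$ and $L+3\le L^2$, so $\log_2N\le L^{3d+k}$. It is therefore enough to find a suitable box in an arbitrary $r$-colouring of the $k$-subsets of the lines of $[N]^d$.

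Let $\varepsilon_0=1$ and $\varepsilon_j=(\varepsilon_{j-1}/4M)^{L+1}/M$. Then $4M/\varepsilon_j\le(4M/\varepsilon_{j-1})^{L+3}$, so $N\ge4M/\varepsilon_j$ for all $j<d$. Starting from $S_0=[N]^d$, we choose for $j=1,\dots,d$ a sequence $A_j$ of length $L$ and a set $S_j\subseteq[N]^{d-j}$ of density at least $\varepsilon_j$, with $A_j\times S_j\subseteq S_{j-1}$. (Here $[N]^0$ is a single point.)

At step $j$, for each $y\in[N]^{d-j}$, colour a $k$-set $E\subseteq[N]$ by the list of the colours of the edges $\{x\}\times E\times\{y\}$, as $x$ ranges over $A_1\times\dots\times A_{j-1}$. This uses at most $q$ colours. Declare $(B,\phi)$ good for $y$ if $B$ is an end-homogeneous sequence of length $L$ for this colouring, with $\phi$ as in the definition. There are at most $q^{L^{k-1}}\le M$ choices of $\phi$. Lemma~\ref{lem:pigeon}, applied to $S_{j-1}\subseteq[N]\times[N]^{d-j}$, gives $A_j$ and $S_j$, with the same $\phi$ for every $y\in S_j$.

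The set $S_d$ is nonempty, so $A_{j+1}\times\dots\times A_d\subseteq S_j$ for every $j$. Identify each $A_j$ with $[L]$, in the order of the sequence. We have shown that, for each $j$ and each $x\in[L]^{j-1}$, there is an $r$-colouring $\phi_{j,x}$ of the $(k-1)$-subsets of $[L]$ such that
\begin{equation}\label{eq:consistent}
\{x\}\times E\times\{y\}\ \text{ has colour }\ \phi_{j,x}(E\setminus\{\max E\})
\end{equation}
for every $k$-set $E\subseteq[L]$ and every $y\in[L]^{d-j}$.

We now go through the directions in reverse. Let $\delta_d=1$ and $\delta_{j-1}=(\delta_j/4R)^{n+1}/r$. Then $4rR/\delta_{j-1}\le(4rR/\delta_j)^{n+2}$, so $L\ge4R/\delta_j$ for all $j\in[d]$. Starting from $W_d=[L]^d$, suppose that $W_j\subseteq[L]^j$ has density at least $\delta_j$. Declare $(B,\gamma)$ good for $x\in[L]^{j-1}$ if $B$ consists of $n$ elements, all of whose $(k-1)$-subsets have colour $\gamma$ under $\phi_{j,x}$. Any $R$ elements contain such a $B$. By Lemma~\ref{lem:pigeon}, there are an $n$-set $B_j$, a colour $\gamma_j$ and a set $W_{j-1}\subseteq[L]^{j-1}$ of density at least $\delta_{j-1}$ such that $W_{j-1}\times B_j\subseteq W_j$ and $(B_j,\gamma_j)$ is good for every $x\in W_{j-1}$.

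The set $W_0$ is nonempty, so $B_1\times\dots\times B_{j-1}\subseteq W_{j-1}$ for every $j$. By \eqref{eq:consistent}, every edge of $B_1\times\dots\times B_d$ in direction $j$ has colour $\gamma_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heights}]
For $k\ge3$, the lower bounds follow from the stepping-up bound by colouring all lines in the same way. For the upper bounds, we substitute $R\le\twr_{k-1}(C_{k-1}rn\log r)$ into Theorem~\ref{thm:upper}. When $k=3$, the resulting bound is $\twr_3(O(rn^d\log r))$. When $k\ge4$, the bound on $R$ is at least doubly exponential, so raising it to the power $O(n^{d-1})$ affects only the constant at the top, and we obtain $\twr_k(O(rn\log r))$. The case $k=2$ of iii) is Corollary~\ref{cor:double}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

In Theorem~\ref{thm:lower} we need many colours for one reason. A label obtained from a long cycle depends on the third coordinate beyond some depth that the edge does not know. We handle this by spending a bounded number of colours on each of the $s$ ranks in Lemma~\ref{lem:marks}. We do not know whether this cost can be avoided.

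\begin{problem}
Is there a function $C(r)$ such that $R_r(3,n)\le2^{n^{C(r)}}$ for each fixed $r$ and all large $n$?
\end{problem}

If so, then Theorem~\ref{thm:lower} shows that $C(r)$ grows at least linearly, and it would be interesting to know whether linear growth is the truth.

For hypergraphs with at least four colours, Corollary~\ref{cor:heights} shows that a fixed dimension has no effect on the order of the top exponent when $k\ge4$. For $k=3$ we know only the height.

\begin{problem}
For fixed $d\ge2$ and $r\ge4$, is $\log\log R_r^{(3)}(d,n)=O(n)$?
\end{problem}

Finally, an array of distinct real numbers colours each edge according to which endpoint holds the larger entry, and this connects $R_2(d,n)$ with the multidimensional Erd\H{o}s--Szekeres problem \cite{FG,BST}. Our colouring makes essential use of the tree $\cT^i(a,b)$, which depends on both endpoints of an edge, and we do not see how to obtain it by comparing entries. Whether monotone subarrays require a second exponential in high dimensions remains open.

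\end{document}
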